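\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{notn}[subsection]{Notation}
\newtheorem{cont}[subsection]{Contents}
\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}

\begin{document}
\title[Residues and the Mordell--Weil rank]{The residue theorem and the Mordell--Weil rank of elliptic curves over extensions of function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
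\begin{abstract}
We give an elementary proof of P\'al's bound for the rank of a non-isotrivial elliptic curve over a geometrically Galois extension of a function field of characteristic zero. Hodge theory and equivariant Euler characteristics are replaced by the residue theorem on the base curve. The proof also removes the assumption that the extension is unramified at the places of bad reduction.
\end{abstract}
\maketitle

\section{Introduction}

Let $k$ be a field of characteristic zero with algebraic closure $\overline k$. Let $f:\mathcal C'\to\mathcal C$ be a finite map of smooth projective geometrically irreducible curves over $k$ which becomes Galois over $\overline k$, with group $G$. Write $F\subseteq F'$ for the two function fields, $g$ for the genus of $\mathcal C$, and $S$ for the reduced divisor on $\mathcal C$ over which $f$ ramifies. The group $\Gal(\overline k|k)$ acts on $G$ through a subgroup $\Sigma$ of $\Aut(G)$, its image.

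Ellenberg's constant $\epsilon(G,\Sigma)$ is the largest value of $\langle\phi,\Ind_\Sigma^{G\rtimes\Sigma}1\rangle$, where $\phi$ runs through the real linear combinations of irreducible characters of $G\rtimes\Sigma$ such that
\begin{enumerate}
\item[$(i)$] all coefficients of $\phi$ are non-negative;
\item[$(ii)$] $\langle\phi|_G,\alpha\rangle\leq\alpha(1)$ for every irreducible character $\alpha$ of $G$.
\end{enumerate}

Let $E$ be an elliptic curve over $F$ which is non-isotrivial, that is, whose invariant $j$ is not constant. Its Mordell--Weil groups over the function fields considered below are finitely generated, by the Lang--N\'eron theorem (see \cite{Co}). Write $c_E$ and $d_E$ for the degrees of its conductor and of its minimal discriminant. We prove the following

\begin{thm}\label{main}
We have
\begin{equation}\label{bound}
\rank(E(F'))\leq\epsilon(G,\Sigma)\big(c_E-d_E/6+2g-2+\deg(S)\big).
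\end{equation}
\end{thm}

For abelian $G$ the constant $\epsilon(G,\Sigma)$ is the number $O(G,\Sigma)$ of orbits of $\Sigma$ on $G$ (Proposition 2.11 of \cite{El}), which gives

\begin{cor}
If $G$ is abelian, then
$$\rank(E(F'))\leq O(G,\Sigma)\big(c_E-d_E/6+2g-2+\deg(S)\big).$$
\end{cor}

The inequality \eqref{bound} is due to P\'al (Theorem 1.1 of \cite{Pa}), under the additional hypothesis that $S$ is disjoint from the conductor. It followed a conditional bound of Silverman \cite{Si3} for unramified abelian covers, and the general bound $\epsilon(G,\Sigma)(c_E+4g-4+2\deg(S))$ of Ellenberg \cite{El}. P\'al embeds the Mordell--Weil group in a quotient of $H^{1,1}$ of the elliptic surface over $\mathcal C'$. He computes this $G$-module from the Hodge decomposition, the Leray spectral sequence, and equivariant forms of the Riemann--Roch and Grothendieck--Ogg--Shafarevich formulas. A second proof was given by Kloosterman \cite{Kl}, who computes $H^{1,1}$ by applying the Griffiths--Steenbrink method to the Weierstrass model.

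Like these authors we follow Ellenberg in deducing the theorem from a bound, over $\mathbb C$, on the multiplicities of the irreducible representations of $G$ in $E(F')\otimes\mathbb C$. Our proof of that bound uses no cohomology and no intersection theory. Locally on the base curve, write $E$ as $\mathbb C/(\mathbb Z+\mathbb Z\tau)$ and a point $P$ as a function $z_P$. The transformation laws of Jacobi's theta function $\vartheta$ say that
$$d\log\vartheta(z_P,\tau)+\pi i\,(dz_P)^2/d\tau$$
is a global meromorphic $1$-form. Its residues add up to zero, and it follows that an element of $E(F')\otimes\mathbb C$ is determined by a few Taylor coefficients of its logarithm at the critical points of $\tau$. It remains only to count these coefficients. From the theory of elliptic curves we need just the classical formulas for $\wp$ and $\vartheta$ and the basic facts on reduction of Weierstrass equations.

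Several of the ideas involved have earlier sources. Differentiating elliptic logarithms goes back to Manin \cite{Ma}. Cox and Zucker \cite{CZ} related intersection numbers of sections to the Eichler pairing of the associated automorphic forms, and Stiller \cite{St} computed ranks from the action of automorphisms on inhomogeneous Picard--Fuchs equations. For families with level structure, Mok \cite{Mo} bounded the rank by twice the degree of the ramification divisor of the classifying map. Shepherd-Barron \cite{SB} found, for a general elliptic surface, an orthogonal basis of primitive $H^{1,1}$ indexed by that divisor; our residue formula is an elementary counterpart of his result. The height was expressed as an area integral in \cite{CDMZ}, and Mok and Ng \cite{MN} derived that expression using the theta function. None of these results is needed below.

\begin{cont}
Section 2 proves the residue formula. Section 3 counts the integers between the local exponents of the periods. Section 4 deduces the bound on multiplicities and Theorem \ref{main}. Until that last deduction we take $k=\mathbb C$.
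\end{cont}

\section{A residue formula for the height pairing}

\begin{notn}
Fix an equation $Y^2=4X^3-AX-B$ for $E$, with $A,B\in F$. For $x\in\mathcal C$ let $v_x$ be the order of vanishing at $x$, and put
$$a_x=-\min\big(v_x(A)/4,\;v_x(B)/6\big)\in\tfrac1{12}\mathbb Z.$$
The rescaled equation with coefficients $(u^4A,u^6B)$ is minimal at $x$ exactly when $v_x(u)=\lceil a_x\rceil$. So $E$ has additive reduction at $x$ if and only if $a_x\notin\mathbb Z$. Since the divisor of $A^3-27B^2$ has degree zero, we also get
\begin{equation}\label{disc}
d_E=12\sum_{x\in\mathcal C}\lceil a_x\rceil.
\end{equation}

Let $L$ be obtained from $F'$ by adjoining a twelfth root of a uniformiser in $F$ for each place of additive reduction. It is a finite Galois extension of $F$. Let $\Gamma=\Gal(L|F)$, and let $\mathcal D$ be the compact Riemann surface of $L$. We call the poles of $j$ on $\mathcal D$ \emph{cusps}; there is at least one. For $y\in\mathcal D$ above $x$, with ramification index $e$, let $v$ be the $\frac1e\mathbb Z$-valued valuation on meromorphic germs at $y$ which extends $v_x$. By the choice of $L$ we have $a_x\in\frac1e\mathbb Z$.

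Let $E^0\subseteq E(L)$ be the group of points with non-singular reduction at every place of $L$. It is stable under $\Gamma$ and has finite index (Corollary VII.6.2 of \cite{Si1}), so $E^0\otimes\mathbb C=E(L)\otimes\mathbb C$.
\end{notn}

We first recall the usual uniformisation of $E$ near a point of $\mathcal D$.

\begin{lemma}\label{unif}
Let $U$ be a small disc around a point $y\in\mathcal D$ above $x$. Over $U-\{y\}$ the period lattice of $dX/Y$ has the form $\mathbb Z\omega+\mathbb Z\omega\tau$, where $\omega$ is meromorphic on $U$ with $v(\omega)=a_x$, and
\begin{enumerate}
\item[$(i)$] if $y$ is not a cusp, $\tau$ is a non-constant holomorphic map from $U$ to the upper half plane;
\item[$(ii)$] if $y$ is a cusp, $\tau$ is multivalued, and $q=e^{2\pi i\tau}$ is holomorphic on $U$ with $q(y)=0$.
\end{enumerate}
For every $P\in E^0$ there is a holomorphic germ $z_P$ at $y$ such that $\omega z_P\equiv\int_O^PdX/Y$ modulo periods.
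\end{lemma}

\begin{proof}
Rescaling the equation by $u\in L$ divides periods and integrals by $u$. Taking $v(u)=a_x$, we may assume in this proof that $A$ and $B$ are holomorphic and do not both vanish at $y$; we then want $\omega$ to be a unit. If $y$ is not a cusp, the family of cubics is smooth over $U$, and we take its periods along an oriented basis of cycles. Here $\tau$ is non-constant because $j$ is. If $y$ is a cusp, define $q$ by inverting the series $1/j=q-744q^2+\cdots$. Then $A$, $B$ and the Eisenstein series $g_2=g_2(\tau)$, $g_3=g_3(\tau)$ are units at $y$, and $A^3/B^2=g_2^3/g_3^2$. So a square root $\omega$ of $Ag_3/(Bg_2)$ satisfies $A=\omega^{-4}g_2$ and $B=\omega^{-6}g_3$, as required.

In both cases $z\mapsto(\omega^{-2}\wp(z,\tau),\omega^{-3}\wp'(z,\tau))$ defines a holomorphic map from $U\times\mathbb C$ to the family of projective cubics, which on each fibre is the universal covering of the non-singular locus. Over a cusp this follows from the $q$-expansion of $\wp$ (Theorem I.6.2 of \cite{Si2}), whose constant term is $\pi^2/\sin^2(\pi z)-\pi^2/3$. By the inverse function theorem the section $P$ lifts through this map near $y$.
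\end{proof}

\begin{defn}
Fix $\omega$ and $\tau$ at each point of $\mathcal D$. For $P,Q\in E^0$ put
\begin{equation}\label{pairing}
h(P,Q)=-2\pi i\sum_{y\text{ not a cusp}}\Res_y\frac{dz_P\,dz_Q}{d\tau}.
\end{equation}
Only zeros of $d\tau$ contribute. These are zeros of $dj$, so the sum is finite. The germ $z_P$ is well defined and additive in $P$ modulo $\mathbb Z+\mathbb Z\tau$, and adding $m+n\tau$ to it changes the $1$-form in \eqref{pairing} by the holomorphic form $n\,dz_Q$. Hence $h$ is a well-defined symmetric bilinear form.
\end{defn}

\begin{thm}\label{residue}
For every non-zero $P\in E^0$ the number $h(P,P)$ is rational and positive. Consequently the $\mathbb C$-bilinear extension of $h$ to $E(L)\otimes\mathbb C$ is non-degenerate.
\end{thm}

\begin{proof}
Consider
$$\vartheta(z,\tau)=q^{1/12}\sin(\pi z)\prod_{n\geq1}(1-q^ne^{2\pi iz})(1-q^ne^{-2\pi iz}),$$
which vanishes exactly when $z\in\mathbb Z+\mathbb Z\tau$. Up to a constant it is Jacobi's odd theta function divided by Dedekind's $\eta$. The substitutions $z\mapsto z+1$ and $\tau\mapsto\tau+1$ multiply it by constants, and
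$$\vartheta(z+\tau,\tau)=-e^{-\pi i(2z+\tau)}\vartheta(z,\tau),\qquad
\vartheta(z/\tau,-1/\tau)=-ie^{\pi iz^2/\tau}\vartheta(z,\tau)$$
(see Chapters V and VIII of \cite{Ch}). When $z$ and $\tau$ are functions of one variable, $(dz)^2/d\tau$ is unchanged by the first two substitutions, and expanding the squares gives
$$\frac{(d(z+\tau))^2}{d\tau}=\frac{(dz)^2}{d\tau}+d(2z+\tau),\qquad
\frac{(d(z/\tau))^2}{d(-1/\tau)}=\frac{(dz)^2}{d\tau}-d(z^2/\tau).$$
Any two local choices of the pair $(z_P,\tau)$ differ by an element of $\mathrm{SL}_2(\mathbb Z)\ltimes\mathbb Z^2$, and these four substitutions generate that group. Also $\vartheta(z_P,\tau)$ is not identically zero, since $P\neq O$. Therefore the local expressions
$$d\log\vartheta(z_P,\tau)+\pi i\,\frac{(dz_P)^2}{d\tau}$$
glue to a meromorphic $1$-form on the complement of the cusps. At each point of this complement the residue of the first term is a non-negative integer.

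At a cusp $y$ the second term is holomorphic, because $d\tau=dq/(2\pi iq)$ has a pole. Moreover $\vartheta(z_P,\tau)$ is $q^{1/12}$ times a holomorphic function. So the first term is meromorphic at $y$, and its residue is a rational number not less than $\ord_y(q)/12>0$. As there is at least one cusp, the residue theorem on $\mathcal D$ gives
$$\tfrac12h(P,P)=\sum_{y\in\mathcal D}\Res_y\,d\log\vartheta(z_P,\tau)\in\mathbb Q_{>0}.$$
By polarisation $h$ takes rational values. Its Gram matrix in a basis of $E^0\otimes\mathbb Q$ has no kernel over $\mathbb Q$, and hence none over $\mathbb C$.
\end{proof}

\begin{rem}
The last sum equals $(P\cdot O)+\deg(j)/12$, with the degree taken on $\mathcal D$. So $h$ is the height pairing in the normalisation of \cite{Sh}. We do not use this fact.
\end{rem}

\section{Local exponents of the periods}

\begin{notn}
The Wronskian $\kappa=\omega^2d\tau$ of the periods $\omega$ and $\omega\tau$ does not depend on the choice of oriented basis of the lattice. By Lemma \ref{unif} it is a non-zero meromorphic $1$-form on $\mathcal D$. It is $\Gamma$-invariant, because $A$ and $B$ are, so we regard it as a form on $\mathcal C$. For $x\in\mathcal C$ define $b_x$ by
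\begin{equation}\label{wronskian}
a_x+b_x=v_x(\kappa)+1,
\end{equation}
and let $n_x$ be the number of integers $r$ with $a_x<r<b_x$.

Let $t$ be a local coordinate at $x$ and let $y\in\mathcal D$ lie above $x$. Then $b_x=a_x+v(t\,d\tau/dt)$. The operator $t\,d/dt$ multiplies $t^r$ by $r$, and at a cusp $2\pi i\,t\,d\tau/dt$ takes the non-zero value $v(q)$. Hence
\begin{equation}\label{gap}
b_x-a_x=\begin{cases}v(\tau-\tau(y))>0&\text{if $y$ is not a cusp,}\\0&\text{if $y$ is a cusp.}\end{cases}
\end{equation}
\end{notn}

In classical language $a_x$ and $b_x$ are the exponents of the Picard--Fuchs equation, and the next lemma is a form of Fuchs's relation.

\begin{lemma}\label{count}
We have $\sum_{x\in\mathcal C}n_x=c_E-d_E/6+2g-2$.
\end{lemma}

\begin{proof}
Let $c_x$ be the exponent of the conductor at $x$. We claim that
$$n_x=(a_x+b_x-1)-2\lceil a_x\rceil+c_x.$$
If the reduction is good, then $c_x=0$ and $a_x<b_x$ are integers, so both sides equal $b_x-a_x-1$. If it is multiplicative, then $c_x=1$ and $a_x=b_x\in\mathbb Z$, so both sides vanish. If it is additive, then $c_x=2$, and $a_x\leq b_x$ are non-integers with integral sum. In this case $n_x=\lfloor b_x\rfloor-\lceil a_x\rceil+1$ and $\lfloor b_x\rfloor=a_x+b_x-\lceil a_x\rceil$, and the claim holds again. Now sum over $x$, using \eqref{wronskian}, $\sum_xv_x(\kappa)=2g-2$ and \eqref{disc}.
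\end{proof}

\section{Rank bounds and elliptic logarithms}

\begin{defn}
Suppose that $y\in\mathcal D$ lies above $x$ and is not a cusp. Write $\mathcal M_{\geq r}$ for the space of meromorphic germs at $y$ with $v\geq r$, and put
$$J_y=\mathcal M_{\geq a_x}/(\mathbb C\omega+\mathbb C\omega\tau+\mathcal M_{\geq b_x}).$$
By \eqref{gap} we have $\mathcal M_{\geq b_x}=\omega(\tau-\tau(y))\mathcal M_{\geq0}$. So the summand $\mathbb C\omega\tau$ may be omitted, and $J_y=0$ unless $d\tau$ vanishes at $y$. The map $P\mapsto\omega z_P$ is a homomorphism $E^0\to J_y$, and these maps together give a $\mathbb C$-linear map
$$\lambda:E(L)\otimes\mathbb C\longrightarrow J=\bigoplus_{y\text{ not a cusp}}J_y.$$
Our equation is defined over $F$, so an element $\gamma\in\Gamma$ carries periods at $y$ to periods at $\gamma y$, and $\int_O^PdX/Y$ to $\int_O^{\gamma P}dX/Y$. Thus $\Gamma$ acts on $J$, permuting the summands, and $\lambda$ is equivariant.
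\end{defn}

\begin{prop}\label{inj}
The map $\lambda$ is injective.
\end{prop}

\begin{proof}
Let $\xi=\sum_lP_l\otimes\mu_l$ be in the kernel, where $P_l\in E^0$ and $\mu_l\in\mathbb C$. At each $y$ which is not a cusp, the germ $z=\sum_l\mu_lz_{P_l}$ is a constant plus a holomorphic multiple of $\tau-\tau(y)$. Hence $dz/d\tau$ is holomorphic at $y$. By \eqref{pairing} we get $h(\xi,Q)=0$ for all $Q\in E^0$, so $\xi=0$ by Theorem \ref{residue}.
\end{proof}

\begin{thm}\label{mult}
Put $N=c_E-d_E/6+2g-2+\deg(S)$. Every irreducible representation $V$ of $G$ occurs in $E(F')\otimes\mathbb C$ at most $N\dim V$ times.
\end{thm}

\begin{proof}
View $V$ as a representation of $\Gamma$. For each $x\in\mathcal C$ which is not a pole of $j$, choose a point $y$ above it, with stabiliser $I_y\subseteq\Gamma$. Then $J=\bigoplus_x\Ind_{I_y}^\Gamma J_y$. By Proposition \ref{inj} and Frobenius reciprocity, the multiplicity of $V$ is at most
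\begin{equation}\label{frob}
\dim\Hom_\Gamma(V,J)=\sum_x\dim\Hom_{I_y}(V,J_y).
\end{equation}
If $t$ is a coordinate at $x$ and $e=|I_y|$, then $t^{1/e}$ is a coordinate at $y$, on which the cyclic group $I_y$ acts by a faithful character. Since $v(\omega)=a_x$, the monomials
$$t^r,\qquad r\in\tfrac1e\mathbb Z,\quad a_x<r<b_x,$$
form a basis of $J_y$. They are eigenvectors for $I_y$, and two of them have the same character exactly when their exponents are congruent modulo $\mathbb Z$. The trivial character therefore occurs $n_x$ times in $J_y$. Any other character occurs at most $n_x+1$ times, because there is an integer between any two elements of a non-trivial coset of $\mathbb Z$.

So the term of \eqref{frob} at $x$ is at most $(n_x+1)\dim V$. If $x\notin S$, then $I_y$ acts trivially on $V$ and the term equals $n_x\dim V$. Lemma \ref{count} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
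Now let $k$ be any field of characteristic zero, and put $K=F'\overline k$. The cover $f$, the action of $G$, the curve $E$ and a finite set of generators of $E(K)$ are all defined over an algebraically closed subfield of $\overline k$ of finite transcendence degree over $\mathbb Q$. Embed this subfield in $\mathbb C$. Extension of constants does not change $g$, $c_E$, $d_E$ or $\deg(S)$, so the bound of Theorem \ref{mult} holds for the $G$-module $E(K)\otimes\mathbb C$. In particular $N\geq0$.

The remaining step is Ellenberg's. The kernel $H$ of $\Gal(K|F')=\Gal(\overline k|k)\to\Sigma$ commutes with $G$. Hence $G\rtimes\Sigma$ acts on $E(K)^H$, and the subgroup fixed by $\Sigma$ is $E(F')$. Let $\chi$ be the character of $E(K)^H\otimes\mathbb C$. We have shown that $\langle\chi|_G,\alpha\rangle\leq N\alpha(1)$ for every irreducible character $\alpha$ of $G$. If $N=0$, then $\chi=0$ and $E(F')$ has rank zero. Otherwise $\chi/N$ satisfies conditions $(i)$ and $(ii)$ of the introduction, and Frobenius reciprocity gives
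\[
\rank(E(F'))=\langle\chi,\Ind_\Sigma^{G\rtimes\Sigma}1\rangle\leq\epsilon(G,\Sigma)\,N.\qedhere
\]
\end{proof}

\end{document}
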